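\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\Life}{\mathcal{G}}
\newcommand{\Om}{\Omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cyl}[1]{[#1]}
\newcommand{\shift}{\sigma}

\title{The Ultimate Fate of Life Has a Vertically Wandering Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A configuration belongs to the limit set of Conway's Game of Life if it has
predecessors of every depth.  Gan, Li and Zhu recently found a finite pattern
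of the limit set that never appears there together with its quarter-turn.  We
strengthen their theorem with a pattern that also excludes translates of
itself.  It has a marked axis, and distinct congruent copies of it in a
configuration of the limit set always have disjoint axes.  In particular, it
never appears twice in one column.  Hence the limit set carries no
translation-invariant probability measure of full support, and its spatially
periodic configurations are not dense.  After $n$ generations, two copies in
one column are more than $2n$ rows apart, which is optimal up to an additive
constant.  The pattern works by forcing a signal to have travelled towards it
at the speed of light throughout its past.  We reuse the computer-verified
lemmas of Gan, Li and Zhu; all further steps are checked by hand.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} Game of Life, cellular automata, limit set,
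wandering set, invariant measure, periodic configuration.

\section{Introduction}
\label{sec:intro}

In Conway's Game of Life \cite{gardner}, some finite patterns can be seen only
during the first few generations, while others can be seen at any time.  This
paper asks whether a pattern of the second kind can always be repeated in
space.

Write $\Life$ for the Life map on $X=\{0,1\}^{\Z^2}$.  The patterns that can be
seen at any time are those occurring in the \emph{limit set}
\[
  \Om=\bigcap_{n\geq0}\Life^n(X).
\]
Salo and T\"orm\"a proved that recurrence in time fails on $\Om$: the Life map
is chain-wandering there, so temporally periodic points are not dense
\cite[Theorem~5]{ST}.  For the action by translations, they proved that $\Om$
is neither sofic nor block-gluing, and asked whether it is topologically
transitive.  Gan, Li and Zhu showed that it is not \cite[Theorem~1.1]{GLZ}.
They exhibited a pattern occurring in $\Om$ that excludes every translate of
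its quarter-turn.

We extend this exclusion to translates of the pattern itself.

\begin{theorem}
\label{thm:main}
There are a finite pattern $P$ occurring in $\Om$ and a column
$\ell\subset\Z^2$ such that
\[
  \cyl P\cap\cyl{\gamma P}\cap\Om=\varnothing
\]
for every symmetry $\gamma\neq\mathrm{id}$ of the lattice with
$\gamma\ell\cap\ell\neq\varnothing$.
\end{theorem}

Here $\cyl P$ is the set of configurations that contain $P$ in its given
position, and symmetries include translations.  Every row meets $\ell$, so the
case of a quarter-turn is the theorem of Gan, Li and Zhu.  The essential new
case is the vertical translation $\shift_{(0,k)}$.  It says that the vertical
translates of the nonempty open set $\cyl P\cap\Om$ are pairwise disjoint, that
is, this set is \emph{wandering} for the vertical shift.

\begin{corollary}
\label{cor:measure}
Every translation-invariant probability measure on $\Om$ gives $\cyl P$ measure
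zero, so none has full support.  The spatially periodic configurations of $\Om$
are not dense in $\Om$, and neither are the uniformly recurrent ones.
\end{corollary}

We also determine how fast the exclusion sets in.

\begin{theorem}
\label{thm:depth}
For $n\geq0$ and $k\geq1$, the set
$\cyl P\cap\cyl{\shift_{(0,k)}P}\cap\Life^n(X)$ is empty if $k\leq2n$, and
nonempty if $k\geq2n+198$.
\end{theorem}

The second half holds for every pattern occurring in $\Om$, with its height in
place of $198$.  No pattern can therefore improve the rate $2n$.

These conclusions do not follow from non-transitivity.  The union of the full
shifts on $\{0,1\}$ and on $\{0,2\}$ is not transitive, yet it has dense
periodic points and an invariant measure of full support.  Nor can the pattern
of \cite{GLZ} give them, since it is cut from a vertically periodic
configuration of $\Om$.  That pattern is a persistent marker which forces a
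periodic lane into its deep predecessors.  Perpendicular lanes conflict, but two
suitably spaced markers in one column simply share their lane.

To separate a pattern from its own translates, we force its past to contain a
defect as well as a lane.  The defect runs down the lane at the speed of light
and reaches $P$ at the present moment.  Followed backwards, it climbs without
bound, and it must enter the part of the lane that a higher copy of $P$ keeps
intact (Figure~\ref{fig:idea}).  The obstacle is that nothing is known about the
surroundings of the lane, so a defect might have been started recently from the
side.  Our main contribution is a defect for which this is impossible.  Its
leading row obeys a one-dimensional rule.  For that rule we find a three-letter
word that persists backwards in time (Lemma~\ref{lem:guard}) and beside which
the defect cannot be created (Lemma~\ref{lem:ignition}), although it can survive
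there forever (Lemma~\ref{lem:occurs}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.3cm,y=0.6cm,font=\small]
  \fill[blue!35,opacity=0.5] (0,-0.3)--(0,0.3)--(4,1.9)--(4,-1.9)--cycle;
  \fill[orange!45,opacity=0.5] (0,2.3)--(0,2.9)--(4,4.5)--(4,0.7)--cycle;
  \draw[line width=2pt] (0,-0.35)--(0,0.45);
  \draw[line width=2pt] (0,2.25)--(0,3.05);
  \draw[red!70!black,line width=1.2pt] (0,0.42)--(2.35,1.36);
  \node[red!70!black] at (2.35,1.36) {\Large$\times$};
  \node[left] at (0,0) {$P$};
  \node[left] at (0,2.6) {$\shift_{(0,k)}P$};
  \node at (2.8,-0.3) {intact lane};
  \node at (2.8,2.9) {intact lane};
  \draw[->] (0,-2.4)--(4,-2.4) node[right] {past};
\end{tikzpicture}
\caption{Height against time.  The signal forced by the lower copy runs just
above its own intact lane and collides with the intact lane of the upper copy.}
\label{fig:idea}
\end{figure}

The marching band, from which the lane is cut, was discovered by Salo and
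T\"orm\"a together with its backward growth \cite{ST}.  The marker, the pump that
extends the lane, the iteration of that pump, and the comparison of two lanes in
a common predecessor are due to Gan, Li and Zhu.  Treating the leading edge of a
disturbance as a one-dimensional automaton is a familiar device in the study of
growth models; see \cite{GG}.  Our only computer-assisted inputs are
Facts~\ref{fact:marker} and~\ref{fact:pump}, which we quote from \cite{GLZ}
without rerunning their certificates.

Section~\ref{sec:prelim} sets up notation.  Section~\ref{sec:proof} reduces the
theorems to one lemma, defines $P$, and proves that lemma.
Section~\ref{sec:discussion} describes what remains open, and
Appendix~\ref{app:finite} contains a short list of neighbour counts.

\section{Preliminaries}
\label{sec:prelim}

Intervals $[a,b]$ consist of integers.  A cell $(x,y)\in\Z^2$ lies in column $x$
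and row $y$, and is \emph{live} or \emph{dead} according as its value is $1$ or
$0$.  Under $\Life$, a cell is live in the next generation exactly when three of
its eight neighbours are live, or when it and two of its neighbours are live.

A \emph{pattern} is a map from a subset of $\Z^2$ to $\{0,1\}$.  We write
$P\sqsubset Q$ if $P$ is a restriction of $Q$, and call two patterns
\emph{compatible} if they agree wherever both are defined.  A finite pattern $P$
\emph{occurs in} $\Om$ if $\cyl P\cap\Om\neq\varnothing$.  By compactness, this
holds as soon as $\cyl P$ meets $\Life^n(X)$ for arbitrarily large $n$.  A
configuration is \emph{uniformly recurrent} if each of its finite patterns
appears in every sufficiently large square.

A \emph{symmetry of the lattice} is a Euclidean isometry $\gamma$ preserving
$\Z^2$.  It acts on patterns by $(\gamma P)(p)=P(\gamma^{-1}p)$ and commutes with
$\Life$.  Translation by $v$ is denoted by $\shift_v$.  A \emph{history of depth
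$n$} is a sequence $(z_t)_{t\geq-n}$ in $X$ with $z_{t+1}=\Life(z_t)$.  Thus
$\Life^n(X)$ is the set of possible values of $z_0$.  Histories extend into the
future as well as the past.

The \emph{marching band} \cite{ST} is the orbit $m_0,m_1$ of period two in
Table~\ref{tab:band}.  We define the \emph{lane} and the \emph{axis} by
\[
  L=m_0|_{[8,17]\times\Z},\qquad \ell=\{11\}\times\Z .
\]

\begin{table}[ht]
\centering
\begin{tabular}{@{}ccccc@{}}
\toprule
$y\bmod4$ & $0$ & $1$ & $2$ & $3$\\
\midrule
$m_0$ & $0,6$ & $0,1,4,5$ & $0,1,4,5$ & $2,4$\\
$m_1$ & $0,3,4,7$ & $4,6$ & $0,2$ & $0,3,4,7$\\
\bottomrule
\end{tabular}
\caption{The residues $x\bmod8$ of the live cells of the marching band.}
\label{tab:band}
\end{table}

\section{The proof}
\label{sec:proof}

Section~\ref{sec:reduction} isolates the property of $P$ that implies the
theorems.  Section~\ref{sec:construction} defines $P$, and
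Section~\ref{sec:signal} shows that it has this property.

\subsection{The reduction}
\label{sec:reduction}

The lane alone rules out every symmetry other than a vertical translation.  The
following is a variant of the crossing lemma \cite[Lemma~3.9]{GLZ}.

\begin{proposition}[Alignment]
\label{prop:align}
If $\gamma\ell\cap\ell\neq\varnothing$ and $\gamma L$ is compatible with $L$,
then $\gamma$ is a vertical translation.
\end{proposition}

\begin{proof}
Every row of $L$ contains a live cell, while column $11$ is dead.  If
$\gamma\ell$ were a row, $\gamma L$ would have a live cell in every column,
including column $11$.  Hence $\gamma\ell=\ell$, and
$\gamma(x,y)=(11\pm(x-11),\,k\pm y)$ for some integer $k$ and two independent
signs.

Column $10$ of $L$ is live exactly in the rows $y\equiv3\pmod4$, and column $12$
is dead exactly in the rows $y\equiv0\pmod4$.  These columns have different
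densities, so $\gamma$ does not exchange them.  The reflection $y\mapsto k-y$
preserves the first only if $k\equiv2\pmod4$, and the second only if
$k\equiv0\pmod4$.  Both signs are therefore positive.
\end{proof}

Say that a finite pattern $P$ \emph{receives a signal} if the following hold for
every history of any depth $n$ with $P\sqsubset z_0$, and every $t\in4\Z$ with
$\min(0,8-n)\leq t\leq0$:
\begin{enumerate}
\item[(S1)] $z_t$ agrees with $L$ on $[8,17]\times[4+t,\,95-t]$;
\item[(S2)] $z_t$ has a live cell in $[14,17]\times\{99-t\}$.
\end{enumerate}
Since $99-t\equiv3\pmod4$, all four cells in (S2) are dead in $L$.

\begin{proposition}[Collision]
\label{prop:collision}
If $P$ receives a signal and $1\leq k\leq2n$, then
$\cyl P\cap\cyl{\shift_{(0,k)}P}\cap\Life^n(X)=\varnothing$.
\end{proposition}

\begin{proof}
Suppose a history of depth $n$ contains both copies at time $0$, and put
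\[
  t=-4\lceil\max(k-88,0)/8\rceil .
\]
Either $t=0$ or $-t\leq(k-81)/2\leq n-8$, so (S1) and (S2) apply to both copies
at time $t$.  For the upper copy, (S1) says that $z_t$ agrees with
$\shift_{(0,k)}L$ on the rows $[4+t+k,\,95-t+k]$.  By the choice of $t$ these
include the four rows $[92-t,\,95-t]$, where $z_t$ also agrees with $L$.
Comparing column $10$ gives $4\mid k$.  Hence $\shift_{(0,k)}L=L$ and $k\geq4$,
so $z_t$ agrees with $L$ on row $99-t$.  This contradicts (S2) for the lower
copy.
\end{proof}

It remains to find such a pattern.

\begin{lemma}[Signal pattern]
\label{lem:signal}
There is a finite pattern $P$, with domain in the rows $[-98,99]$, that occurs in
$\Om$ and receives a signal.
\end{lemma}

\noindent The proof occupies Section~\ref{sec:signal}.

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Take $P$ from Lemma~\ref{lem:signal}.  The first assertion is
Proposition~\ref{prop:collision}.  For the second, choose $w\in X$ with
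$P\sqsubset\Life^n(w)$.  This condition involves only the $2n+198$ rows
$[-98-n,\,99+n]$ of $w$.  If $k\geq2n+198$, we may copy these rows $k$ rows higher
without overlap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\gamma\neq\mathrm{id}$, that $\gamma\ell$ meets $\ell$, and that
$z_0\in\Om$ contains $P$ and $\gamma P$.  There are histories of every depth
through $z_0$, and the rectangles in (S1) exhaust the domain of $L$ as
$t\to-\infty$.  At any cell where $L$ and $\gamma L$ are both defined, both
therefore agree with a common $z_t$.  So they are compatible, and
Proposition~\ref{prop:align} gives $\gamma=\shift_{(0,k)}$ with $k\neq0$.
Exchanging the copies if necessary, we may assume $k\geq1$.  This contradicts
Theorem~\ref{thm:depth} with $n=k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:measure}]
The infinitely many vertical translates of $\cyl P\cap\Om$ are disjoint and have
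equal measure, which must be zero.  A configuration of $\Om$ has at most $N$
occurrences of $P$ in an $N\times N$ square.  In a periodic or uniformly
recurrent configuration containing $P$, the occurrences have positive density.
So no such configuration lies in the nonempty open set $\cyl P\cap\Om$.
\end{proof}

\subsection{The construction}
\label{sec:construction}

We need two results of Gan, Li and Zhu.  We state them in shifted coordinates:
our column $x$ is their column $x+5$, and rows are unchanged.

\begin{fact}[{Persistent marker \cite[Lemmas~3.5 and~3.8, Appendix~A.1]{GLZ}}]
\label{fact:marker}
There is a vertically $12$-periodic configuration $c_0$ with
$\Life^2(c_0)=c_0$ that agrees with $m_0$ on the columns $[1,47]$.  It has a
subpattern $U$ whose domain lies in $[-33,81]\times[-16,35]$ and contains
\[
  [4,17]\times[28,31]\qquad\text{and}\qquad[8,21]\times[-12,-9],
\]
such that $U\sqsubset\Life^2(w)$ implies $U\sqsubset w$ for every $w\in X$.
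\end{fact}

\begin{fact}[{Lane pump \cite[Lemma~3.7]{GLZ}}]
\label{fact:pump}
Let $S=m_0|_{[4,17]\times[28,31]}$.  If $w$, $\Life^2(w)$ and $\Life^4(w)$ all
contain $S$, then $w$ contains $\shift_{(0,4)}S$.
\end{fact}

The first fact rests in turn on the self-forcing Kynn\"os patch of
\cite[Lemma~21]{ST}.  Put $c_t=c_0$ for even $t$ and $c_t=\Life(c_0)$ for odd
$t$.  We call $(c_t)$ the \emph{background}.  It agrees with the marching band on
the columns $[2,46]$ at all times.  In a given history, a set of cells is
\emph{regular at time $t$} if $z_t$ agrees with $c_t$ on it.

Define $P$ to be the restriction of $c_0$ to the square $[-98,98]^2$, together
with the word
\begin{equation}
  \texttt{00010111011}\qquad\text{on }[7,17]\times\{99\}.
  \label{eq:word}
\end{equation}
The background reads \texttt{00010100000} there, so $P$ has four extra live
cells.  Note that $P$ contains both $U$ and $\shift_{(0,60)}U$.

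We follow the signal in a frame that descends one row per generation.  The
\emph{front} at time $t$ is row $99-t$, and the row at \emph{offset} $d$ is row
$99-t-d$.  We use the letters $A,B,C,D$ for the times
$t\equiv0,1,2,3\pmod4$, respectively.  Thus, at a time $t\equiv0\pmod4$, we write
\[
  A_d(x)=z_t(x,\,99-t-d),\qquad A(x)=A_0(x),\qquad
  \bar A(x)=A(x-1)+A(x)+A(x+1),
\]
and similarly for the other letters.

A cell at offset $d+1$ has offset $d$ one generation later.  Hence the row at
offset $d$ is computed from the previous rows at offsets $d,d+1,d+2$.  Suppose
that $3\leq x\leq45$ and that offsets $1$ and $2$ are regular in the columns
$[x-1,x+1]$.  Then the next value of the front in column $x$ depends only on the
sum of three cells of the present front.  Table~\ref{tab:rule} gives the rule,
which is read off from Table~\ref{tab:band}.  For example, $B_1(6)$ is live and
has one live neighbour outside the front, namely $B_2(7)$.  So $C(6)=1$ exactly
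when $\bar B(6)\in\{1,2\}$.

\begin{table}[ht]
\centering
\small
\setlength{\tabcolsep}{5pt}
\begin{tabular}{@{}c*{14}{c}@{}}
\toprule
$x$ & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13 & 14 & 15 & 16 & 17 & 18 & 19\\
\midrule
$A\to B$ & 1 & 1 & 0 & 0 & 1 & 1 & 0 & 0 & 1 & 1 & 0 & 0 & 1 & 1\\
$B\to C$ & 1,2 & 0 & 1 & 2 & 2 & 0 & 0,1 & 0 & 1,2 & 0 & 1 & 2 & 2 & 0\\
$C\to D$ & 2,3 & 1 & 2,3 & 1 & 2 & 1 & 2 & 1 & 2,3 & 1 & 2,3 & 1 & 2 & 1\\
$D\to A$ & 2 & 0,1 & 0,1 & 0 & 1 & 0,1 & 1,2 & 2 & 2 & 0,1 & 0,1 & 0 & 1 & 0,1\\
\bottomrule
\end{tabular}
\caption{The front rule.  The new cell in column $x$ is live exactly when the sum
of the old front over $[x-1,x+1]$ is one of the listed values.}
\label{tab:rule}
\end{table}

\subsection{The signal lemma}
\label{sec:signal}

We first show that the signal can be arbitrarily old.

\begin{lemma}[Occurrence]
\label{lem:occurs}
The pattern $P$ occurs in $\Om$.
\end{lemma}

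\begin{proof}
Let $j\geq1$.  Start at time $1-4j$ from the background, with the two live cells
of the front in columns $16$ and $18$ removed.  All positive offsets remain
regular forever, so Table~\ref{tab:rule} always applies.

Initially the front is regular in the columns $x\leq12$ and dead in the columns
$[12,18]$.  We claim that this condition returns after four generations, whatever
the front contains further right.  The front rule gives
\[
\begin{array}{c|ccccccc}
x  & 12&13&14&15&16&17&18\\ \hline
B  & 0&0&0&0&0&0&0\\
C  & 1&1&0&1&0&0&0\\
D  & 1&0&1&1&0&0&0\\
A  & 1&1&1&0&1&1&*\\
B' & 0&0&0&0&0&0&0
\end{array}
\]
where $B'$ is the front four generations after $B$ and $*$ is unspecified.
Column $12$ is regular in each line, so the columns to its left stay regular.
The entries $C(18)$ and $D(18)$ vanish because the relevant sums are at most $1$.
For the last entry, $D(19)=1$ gives $A(18)=1$, and $D(19)=0$ gives $A(19)=1$.  In
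both cases $\bar A(18)\geq2$, so $B'(18)=0$.  This proves the claim.

At time $0$ the front is given by the line $A$, so it contains the word
\eqref{eq:word}.  Hence $\cyl P$ meets $\Life^{4j-1}(X)$ for every $j$.
\end{proof}

For the next four lemmas, fix an arbitrary history of depth $n$ with
$P\sqsubset z_0$.  We use three congruent copies of the pump, one of them at odd
times, to keep the rows just below the front regular.

\begin{lemma}[Three pumps]
\label{lem:pumps}
For every $j\geq0$:
\begin{enumerate}
\item[(a)] $[4,17]\times[28,\,31+4j]$ is regular at even times
$t\in[-n,\,66-4j]$;
\item[(b)] $[8,21]\times[48-4j,\,51]$ is regular at even times
$t\in[-n,\,44-4j]$;
\item[(c)] $[7,20]\times[30,\,33+4j]$ is regular at odd times
$t\in[1-n,\,65-4j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$, the background on the three rectangles is the image of $S$ under the
identity, under $(x,y)\mapsto(x+4,\,79-y)$, and under
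$(x,y)\mapsto(24-x,\,y+2)$, respectively.  Fact~\ref{fact:pump} holds for every
congruent copy of $S$, and the marching band is vertically $4$-periodic.  So in
each part, regularity of the outermost four rows at times $t,t+2,t+4$ gives
regularity of the next four rows at time $t$.  By induction, each part follows
from its case $j=0$.

For $0\leq t\leq98$, the square $[-98+t,\,98-t]^2$ is regular at time $t$, because
$P\sqsubset z_0$.  This settles $j=0$ at all the required times $t\geq0$.  At even
times $t\in[-n,0]$, Fact~\ref{fact:marker} shows that $z_t$ contains $U$ and
$\shift_{(0,60)}U$.  This completes (a) and (b).

By (a) with $j=1$ and (b) with $j=5$, the rectangle $[4,21]\times[28,35]$ is
regular at even times in $[-n,0]$.  One generation later, $[5,20]\times[29,34]$ is
regular.  This completes (c).
\end{proof}

\begin{lemma}[Validity of the front rule]
\label{lem:valid}
For $8-n\leq t\leq0$, the step from time $t$ to time $t+1$ obeys
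Table~\ref{tab:rule} in the following columns:
\[
 A\to B\colon[8,16],\qquad B\to C\colon[6,19],\qquad
 C\to D\colon[7,18],\qquad D\to A\colon[8,17].
\]
\end{lemma}

\noindent This follows from Lemma~\ref{lem:pumps} by counting neighbours.  The
counts are listed in Appendix~\ref{app:finite}.

In the next two lemmas, $B,C,D,A,B'$ are the fronts at five consecutive times in
$[8-n,1]$.  We use Table~\ref{tab:rule} only in the columns allowed by
Lemma~\ref{lem:valid}.

\begin{lemma}[A persistent word]
\label{lem:guard}
If $B'$ reads $101$ on $[8,10]$, then so does $B$.  Moreover,
$B(13)=B(14)=D(13)=0$.
\end{lemma}

\begin{proof}
We go back one generation at a time.

From $B'(8)=1$ we get $A(7)=A(8)=A(9)=0$.  Then $B'(9)=0$ gives $A(10)=1$, and
$B'(10)=1$ gives $A(11)=0$.

Consequently $\bar D(10)=1$ and $\bar D(11)\geq2$, which forces
\begin{equation}
  D(9)=0,\qquad D(10)+D(11)=1,\qquad D(12)=1.
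  \label{eq:D}
\end{equation}
Since $A(8)=0$, we have $\bar D(8)\geq2$, and so $D(7)=D(8)=1$.

Hence $\bar C(7)=1$ and $\bar C(8)\geq2$, which forces $C(6)=0$, $C(7)+C(8)=1$ and
$C(9)=1$.

Now $C(9)=1$ means $\bar B(9)=2$.  If $C(7)=1$, then $B(6)=B(7)=B(8)=0$, so
$B(9)=1$ and $C(8)=1$, which is impossible.  Thus $C(7)=0$ and $C(8)=1$.  From
$\bar B(8)=1$ and $\bar B(9)=2$ we get $B(7)=0$ and $B(10)=1$.  From $C(6)=0$ we
get $\bar B(6)\in\{0,3\}$, so $B(6)=0$.  Finally, $C(7)=0$ gives $B(8)=1$, and then
$B(9)=0$.  This proves the first assertion.

For the second, $B(10)=1$ gives $C(11)=0$.  Therefore $D(10)=C(10)$, and $D(11)=1$
exactly when $C(10)+C(12)=1$.  If $C(12)=0$ we would have $D(10)=D(11)$, contrary
to \eqref{eq:D}.  So $C(12)=1$, and $D(12)=1$ then gives $C(13)=1$.  It follows
that $\bar B(13)=0$ and $\bar C(13)\geq2$, whence $B(13)=B(14)=D(13)=0$.
\end{proof}

The background value of $B$ on $[15,16]$ is $01$.  A defect cannot first appear
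there while the neighbouring cells behave as in Lemma~\ref{lem:guard}.

\begin{lemma}[No creation]
\label{lem:ignition}
Suppose that $B(13)=B(14)=D(13)=B'(14)=0$.  If $B$ reads $01$ on $[15,16]$, then
so does $B'$.
\end{lemma}

\begin{proof}
We have $\bar B(14)=0$ and $\bar B(15)=1$, so $C(14)=C(15)=0$ and $D(14)=0$.
Since also $D(13)=0$, we get $A(13)=A(14)=0$.  The hypothesis $B'(14)=0$ now forces
$A(15)=0$.  Thus $\bar D(15)\geq2$, which means $D(15)=D(16)=1$.  It follows that
$A(16)=A(17)=0$.  So $A$ vanishes on $[14,17]$, giving $B'(15)=0$ and $B'(16)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signal}]
By Lemma~\ref{lem:occurs}, only (S1) and (S2) remain.  For $t=0$ both are part of
the definition of $P$.  Let $t\in4\Z$ with $8-n\leq t<0$.  Condition (S1) follows
from Lemma~\ref{lem:pumps}(a) with $4j=64-t$ and Lemma~\ref{lem:pumps}(b) with
$4j=44-t$.

By \eqref{eq:word}, the front at time $1$ reads \texttt{101000000} on $[8,16]$.
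Apply Lemma~\ref{lem:guard} repeatedly, from time $1$ back to time $t+1$.  It shows
that $B(13)=B(14)=D(13)=0$ in each of these periods.  Column $14$ of the front is
dead at time $1$ as well, so the hypotheses of Lemma~\ref{lem:ignition} hold in
every period.

If (S2) failed at time $t$, the front at time $t+1$ would read $01$ on $[15,16]$.
Lemma~\ref{lem:ignition} would carry this word forward to time $1$.  But at time
$1$ the front reads $00$ there.  This contradiction proves (S2).
\end{proof}

The construction also gives the order of the largest possible frequency of $P$
after $n$ generations.

\begin{corollary}[Rate of extinction]
\label{cor:rate}
As $\mu$ ranges over the translation-invariant probability measures on $X$,
\[
  \frac1{210\,(2n+198)}\ \leq\ \sup_\mu\,\mu\bigl(\Life^{-n}\cyl P\bigr)\ \leq\
  \frac1{2n+1}\qquad(n\geq0).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:depth}, any $2n+1$ consecutive vertical translates of
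$\Life^{-n}\cyl P$ are disjoint.  This gives the upper bound.

For the lower bound we cut the background down to a strip.  Away from its central
channel, $c_0$ is the still life Kynn\"os.  By the formula in
\cite[Appendix~A.1]{GLZ}, its columns $-101$ and $100$ are live exactly in the rows
$y\equiv2,4,5\pmod6$, and its columns $-100$ and $101$ exactly in the rows
$y\equiv2,3,5\pmod6$.  Remove all live cells with $|x|>101$.  Each live cell in the
columns $\pm101$ retains two or three live neighbours, and no dead cell with
$|x|\geq101$ has three.  So the truncated background is still an orbit.

Run the construction of Lemma~\ref{lem:occurs} on this orbit.  The front stays dead
for $|x|\geq103$, since a birth there would need three consecutive live cells in
the previous front.  Copies placed side by side with period $210$ therefore do not
interact at nonnegative offsets.  We obtain a horizontally $210$-periodic $w$ with
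$P\sqsubset\Life^n(w)$.  Repeat its rows $[-98-n,\,99+n]$ periodically, and let
$\mu$ be uniform on the translates of the resulting configuration.
\end{proof}

\section{Discussion}
\label{sec:discussion}

At each finite time $n$, any pattern that is still possible can be repeated
periodically, by copying the part of the initial configuration that produces it.
Theorem~\ref{thm:main} shows that this is lost in the limit.  By
Theorem~\ref{thm:depth}, the vertical spacing that is needed grows as fast as the
speed of light permits.

The strongest statement of this kind would be that some pattern occurs in $\Om$
but never twice anywhere in the plane.  We have not proved or disproved this.  Our
$P$ is not such a pattern: by compactness, the proof of Corollary~\ref{cor:rate}
gives a configuration of $\Om$ with infinitely many copies of $P$ in one row.  It
also remains open whether three patterns of $\Om$ can exclude one another pairwise
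at all relative positions.  All the cells that we force lie in a strip of bounded
width, and both questions seem to require a finite pattern that constrains its past
outside every such strip.

\appendix

\section{Verification of the front rule}
\label{app:finite}

\begin{proof}[Proof of Lemma~\ref{lem:valid}]
It suffices to show that offsets $1$ and $2$ are regular in the columns
\begin{equation}
  A\colon[7,17],\qquad B\colon[5,20],\qquad C\colon[6,19],\qquad D\colon[7,18].
  \label{eq:goal}
\end{equation}
Every assertion below concerns all times $t\leq0$ of the indicated type, apart from
a few at the start of the history, which we count at the end.  At time $0$, every
cell mentioned is regular by the definition of $P$.

\emph{Cells supplied by the pumps.}
Consider offsets $d\leq60$.  Lemma~\ref{lem:pumps}(c) with $4j=65-t$ shows that
$B_d$ is regular on $[7,20]$ for $d\geq1$.  Lemma~\ref{lem:pumps}(a), with
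$4j=66-t$ and with $4j=64-t$, shows that $C_d$ for $d\geq2$ and $A_d$ for $d\geq4$
are regular on $[4,17]$.  If offsets $d,d+1,d+2$ are regular on $[a,b]$, then one
generation later offset $d$ is regular on $[a+1,b-1]$.  Applying this along
$B\to C\to D\to A\to B$ gives the left half of the following table, for
$4-n\leq t\leq0$.  The right half lists the live cells of the background in the
columns $[4,10]$, for reference.
\begin{center}
\small
\setlength{\tabcolsep}{5pt}
\begin{tabular}{@{}cccc@{\qquad}ccccc@{}}
\toprule
 & \multicolumn{3}{c}{regular columns} & \multicolumn{5}{c}{live background columns}\\
$d$ & $1$ & $2,3$ & $4,5$ & $1$ & $2$ & $3$ & $4$ & $5$\\
\midrule
$A$ & $[10,17]$ & $[6,17]$ & $[4,17]$ & 4,5,8,9 & 4,5,8,9 & 6,8 & 4,10 & 4,5,8,9\\
$B$ & $[7,20]$ & $[7,20]$ & $[5,20]$ & 4,6 & 4,7,8 & 4,7,8 & 8,10 & 4,6\\
$C$ & $[8,19]$ & $[4,19]$ & $[4,19]$ & 6,8 & 4,10 & 4,5,8,9 & 4,5,8,9 & 6,8\\
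$D$ & $[9,18]$ & $[5,18]$ & $[5,18]$ & 4,7,8 & 8,10 & 4,6 & 4,7,8 & 4,7,8\\
\bottomrule
\end{tabular}
\end{center}

\emph{The remaining cells.}
Each step below applies the Life rule at one cell, using the preceding table and
earlier steps.  In steps 4 and 7, four live neighbours make the next value zero.  In
step 10, the only neighbour not known to be dead is $A_2(5)$, so the next value is
again zero.  In all other steps the next value is already known, and every neighbour
not named in that line is known to be dead.
\begin{center}
\small
\begin{tabular}{@{}rllll@{}}
\toprule
step & cell & next value & known live neighbours & conclusion\\
\midrule
1 & $A_2(9)=1$ & $B_1(9)=0$ & $A_2(8),A_3(8)$ & $A_1(8)=A_1(9)=1$\\
2 & $D_2(9)=0$ & $A_1(9)=1$ & $D_2(8),D_2(10)$ & $D_1(8)=1$\\
3 & $D_2(8)=1$ & $A_1(8)=1$ & $D_1(8)$ & $D_1(7)=1$\\
4 & $D_2(7)=0$ & & $D_1(7),D_1(8),D_2(8),D_3(6)$ & $A_1(7)=0$\\
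5 & $C_2(8)=0$ & $D_1(8)=1$ & $C_1(8),C_3(8),C_3(9)$ & $C_1(7)=0$\\
6 & $C_2(7)=0$ & $D_1(7)=1$ & $C_1(8),C_3(8)$ & $C_1(6)=1$\\
7 & $A_4(5)=0$ & & $A_3(6),A_4(4),A_5(4),A_5(5)$ & $B_3(5)=0$\\
8 & $B_4(6)=0$ & $C_3(6)=0$ & $B_3(7),B_5(6)$ & $B_3(6)=0$\\
9 & $A_4(6)=0$ & $B_3(6)=0$ & $A_3(6),A_5(5)$ & $A_3(5)=0$\\
10 & $A_3(6)=1$ & & none & $B_2(6)=0$\\
11 & $B_3(6)=0$ & $C_2(6)=0$ & $B_2(7),B_3(7)$ & $B_2(5)=0$\\
12 & $B_2(7)=1$ & $C_1(7)=0$ & $B_2(8),B_3(7),B_3(8)$ & $B_1(6)=1$\\
13 & $B_2(6)=0$ & $C_1(6)=1$ & $B_1(6),B_2(7),B_3(7)$ & $B_1(5)=0$\\
\bottomrule
\end{tabular}
\end{center}
Each conclusion is the background value, and together with the first table they
cover \eqref{eq:goal}.  Only steps 4, 7 and 10 draw a conclusion from an earlier
generation, and each raises the lower bound on $t$ by at most one.  So
\eqref{eq:goal} holds for $7-n\leq t\leq0$.
\end{proof}

\begin{thebibliography}{9}

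\bibitem{gardner}
Martin Gardner.
\newblock Mathematical games: The fantastic combinations of John Conway's new
solitaire game ``Life''.
\newblock \emph{Scientific American}, 223(4):120--123, 1970.

\bibitem{ST}
Ville Salo and Ilkka T\"orm\"a.
\newblock What can oracles teach us about the ultimate fate of Life?
\newblock In \emph{ICALP 2022}, volume 229 of \emph{LIPIcs}, pages
131:1--131:20, 2022.  arXiv:2202.07346.

\bibitem{GLZ}
Ziyue Gan, Ziran Li, and Jiadong Zhu.
\newblock The ultimate fate of Life is not shared.
\newblock arXiv:2609.34122, 2026.  Certificates:
\url{https://doi.org/10.5281/zenodo.23003844}.

\bibitem{GG}
Janko Gravner and David Griffeath.
\newblock Cellular automaton growth on $\Z^2$: theorems, examples, and problems.
\newblock \emph{Advances in Applied Mathematics}, 21(2):241--304, 1998.

\end{thebibliography}

\end{document}
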